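\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\subjclass[2010]{Primary: 22E40; Secondary: 32S40; 33C80}
\keywords{Hypergeometric group, symplectic transvection, arithmetic group, Calabi-Yau threefold}

\begin{document}

\title[Arithmeticity of four Calabi-Yau monodromy groups]{A Short Proof of the Arithmeticity of Four Calabi-Yau Monodromy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh proved that four of the 14 hypergeometric monodromy groups of Calabi-Yau type are arithmetic, which completed their division into 7 arithmetic and 7 thin groups. We deduce his theorem from Tits' theorem on generators of $\Sp_4(\Z)$ by elementary linear algebra. The main step is the parallelogram law for commuting transvections. The proof uses no Zariski density, no commutators and no matrix computations.
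\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha,\beta\in\Q^4$, with no difference $\alpha_j-\beta_k$ an integer, and put $\theta=z\frac{d}{dz}$. Analytic continuation of the solutions of the {\it hypergeometric equation}
\[
\Big(\prod_{j=1}^4(\theta+\beta_j-1)-z\prod_{j=1}^4(\theta+\alpha_j)\Big)u=0
\]
along loops in $\mathbb{P}^1(\C)\setminus\{0,1,\infty\}$ defines its {\it monodromy group} $\Gamma\subset\GL_4(\C)$. Levelt (\cite{Le}; see \cite[Theorem 3.5]{BH}) showed that in a suitable basis $\Gamma=\langle A,B\rangle$, where $A$ and $B$ are the companion matrices of
\[
f(X)=\prod_{j=1}^4(X-e^{2\pi i\alpha_j}),\qquad g(X)=\prod_{j=1}^4(X-e^{2\pi i\beta_j}).
\]

Throughout, $f=(X-1)^4$, and $g$ is a product of cyclotomic polynomials with $g(1)\neq0$; in particular $f(0)=g(0)=1$. This leaves 14 choices of $g$, and the resulting groups arise from families of Calabi-Yau threefolds (see \cite{DM}). By Beukers and Heckman \cite{BH}, each of them preserves a non-degenerate symplectic form $\Omega$ on $\Q^4$. The group $\Gamma$ is {\it arithmetic} if its index in $\Sp_4(\Omega)(\Z)$ is finite, and {\it thin} otherwise.

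Singh and Venkataramana \cite{SV} found 3 arithmetic groups among the 14, and Brav and Thomas \cite{BT} found 7 thin ones. Singh \cite{Si} decided the last 4 cases, and Hofmann and van Straten \cite{HvS} then obtained the index in two of these by coset enumeration. The purpose of this article is to give a simpler proof of Singh's result.

\begin{theorem}[Singh]\label{main}
Let $\alpha=(0,0,0,0)$, and let $\beta$ be one of
\[
(\tfrac13,\tfrac23,\tfrac14,\tfrac34),\quad
(\tfrac13,\tfrac23,\tfrac16,\tfrac56),\quad
(\tfrac14,\tfrac14,\tfrac34,\tfrac34),\quad
(\tfrac13,\tfrac13,\tfrac23,\tfrac23).
\]
Then $\Gamma$ has finite index in $\Sp_4(\Omega)(\Z)$.
\end{theorem}

We regard $\Q^4$ as the space of polynomials of degree at most $3$, with standard basis $1,X,X^2,X^3$, and put $v=(f-g)/X$. We shall see that $\Gamma$ is arithmetic as soon as some $\gamma\in\Gamma$ carries $v$ to a polynomial of degree at most $2$ which is not a multiple of $v$. Table \ref{table} lists such a $\gamma$ in each case.

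\begin{table}[ht]
\caption{The four groups of Theorem \ref{main}}\label{table}
\centering
\scriptsize
\renewcommand{\arraystretch}{1.6}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\beta$ & $g$ & $v$ & $\gamma$ & $\gamma v$\\ \hline
$\frac13,\frac23,\frac14,\frac34$ & $(X^2+X+1)(X^2+1)$ & $-5X^2+4X-5$ & $B^6$ & $-13X^2-4X-13$\\ \hline
$\frac13,\frac23,\frac16,\frac56$ & $(X^2+X+1)(X^2-X+1)$ & $-4X^2+5X-4$ & $B^3$ & $-5X^2+4X-5$\\ \hline
$\frac14,\frac14,\frac34,\frac34$ & $(X^2+1)^2$ & $-4X^2+4X-4$ & $AB^7$ & $-20X^2+4X-4$\\ \hline
$\frac13,\frac13,\frac23,\frac23$ & $(X^2+X+1)^2$ & $-6X^2+3X-6$ & $AB^{-4}$ & $30X^2+12X+3$\\ \hline
\end{tabular}
\end{table}

Besides the facts needed above to state Theorem \ref{main}, we quote one result, which is also used in \cite{Si}. For $x\in\Q^4$ and $t\in\Q$, define the {\it transvection}
\[
T_x^t(w)=w+t\,\Omega(w,x)\,x,\qquad T_x=T_x^1.
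\]
Let $\e_1,\e_2,\e_2^*,\e_1^*$ be a {\it symplectic basis} of $\Q^4$: this means that $\Omega(\e_i,\e_i^*)=1$, and that $\e_1,\e_1^*$ are orthogonal to $\e_2,\e_2^*$. The stabiliser $\Sp(\Lambda)$ of the lattice $\Lambda$ spanned by this basis is a copy of $\Sp_4(\Z)$. Up to inversion, its eight elementary root matrices are the four transvections $T_p$, with $p$ a basis vector, and the four maps
\begin{equation}\label{short}
T_{p+q}T_p^{-1}T_q^{-1}\colon\ w\mapsto w+\Omega(w,p)\,q+\Omega(w,q)\,p,
\end{equation}
with $p\in\{\e_1,\e_1^*\}$ and $q\in\{\e_2,\e_2^*\}$.

\begin{theorem}[Tits \cite{T}; see also \cite{Rag}]\label{tits}
If $n$ is a positive integer, then the $n$-th powers of the eight elementary root matrices generate a subgroup of finite index in $\Sp(\Lambda)$.
\end{theorem}

\begin{rmk}
The proof in \cite{Si} treats each group separately. It computes $\Omega$ and an adapted basis, builds elements of four root groups from three conjugates of $A^{-1}B$ with the help of a computer, and concludes by Zariski density and Theorem \ref{tits}.

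Later, Mondello and Salvati Manni \cite[Proposition 4.1]{MSM} and Bajpai, Dona and Nitsche \cite[Lemma 1]{BDN} showed that a Zariski dense subgroup of $\Sp_{2n}(\Z)$ has finite index if it contains two commuting transvections with independent directions. This already shortens Singh's argument, since such pairs can be read off from his matrices. Indeed, the pairs given by the elements $B^6$, $B^3$ and $AB^{-4}$ of Table \ref{table} occur among his transvections. However, the criterion is deduced from \cite[Theorem 1.2]{SV}. That theorem rests on an analysis of the unipotent radical of a parabolic subgroup and on \cite[Theorem 3.5]{Ve}, which contains Theorem \ref{tits} as a special case. To apply it one also needs the computation of the Zariski closure of $\Gamma$ in \cite{BH}.
\end{rmk}

\begin{rmk}
We take from \cite{MSM,BDN} the idea of starting with two commuting transvections, and also the product $T_x^nT_y^{-n}$, which is used there to verify the hypothesis of \cite[Theorem 1.2]{SV}. Our contribution is to replace the chain of results just described by Lemma \ref{plane}, and the matrix computations by congruences between polynomials. Studying a group through the directions of its transvections is a classical method; see \cite{ADW} for its use over finite fields. The two properties of $v$ behind Lemma \ref{v} are known \cite[Lemma 4.1]{SV}, and are reproved below.
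\end{rmk}

\section{Proof of Theorem \ref{main}}

Call a vector $x\in\Q^4$ {\it good} if $T_x^t\in\Gamma$ for some rational $t\neq0$. In that case, for any $s\in\Q$, we have $T_x^{ms}\in\Gamma$ for all sufficiently divisible integers $m$. Since $T_{cx}^t=T_x^{c^2t}$ and $\gamma T_x^t\gamma^{-1}=T_{\gamma x}^t$, the set of good vectors is stable under rational scalars and under $\Gamma$.

Let $\lambda(w)$ denote the coefficient of $X^3$ in $w$. The companion matrices act as multiplication by $X$ modulo $f$ and modulo $g$:
\begin{equation}\label{AB}
Aw=Xw-\lambda(w)f,\qquad Bw=Xw-\lambda(w)g.
\end{equation}
Hence $Bw-Aw=\lambda(w)Xv$. By \eqref{AB} we also have $Av=Xv$ and $(Bw)(0)=-\lambda(w)$, and therefore
\begin{equation}\label{C}
A^{-1}Bw=w+\lambda(w)\,v,\qquad AB^{-1}w=w+w(0)\,Xv.
\end{equation}

\begin{lemma}\label{v}
\textup{(a)} The vector $v$ is good, and it is orthogonal to every polynomial of degree at most $2$.

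\textup{(b)} Given finitely many non-zero vectors, there is a good vector orthogonal to none of them.
\end{lemma}

\begin{proof}
(a) If $\lambda(w)=0$, the invariance of $\Omega$ under $A^{-1}B$ gives $\Omega(w,X^3)=\Omega(w,X^3+v)$, so $\Omega(w,v)=0$. As $\Omega$ is non-degenerate, it follows that $\lambda=t\,\Omega(\cdot,v)$ for some $t\neq0$. Thus $T_v^t=A^{-1}B\in\Gamma$.

(b) Since $v(1)=-g(1)\neq0$, the polynomial $v$ is invertible modulo $f$. So the good vectors $A^nv$, $n\geq0$, span $\Q^4$. As $A$ is unipotent, $\Omega(A^nv,x)$ is then a non-zero polynomial in $n$ for each $x\neq0$. Take $A^nv$ with $n$ large.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{plane}
If $x$ and $y$ are good and orthogonal, then every vector in their span is good.
\end{lemma}

\begin{proof}
Write $T_u^t=1+tN_u$, where $N_u=\Omega(\cdot,u)\,u$. If $u$ and $u'$ are orthogonal, then $N_uN_{u'}=0$. So for pairwise orthogonal $u_i$ we have $\prod T_{u_i}^{mt_i}=1+m\sum t_iN_{u_i}$. Taking $m$ sufficiently divisible, we obtain:
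\begin{itemize}
\item[($*$)] if $N_u$ is a rational linear combination of the $N_{u_i}$, where the $u_i$ are good and pairwise orthogonal, then $u$ is good.
\end{itemize}

We may assume that $x,y\neq0$. Choose a good vector $z$ orthogonal to neither, and rescale $x$ and $y$ so that $\Omega(z,x)=\Omega(z,y)=1$. Then $r=x-y$ is orthogonal to $z$. Choose $n\geq1$ with $T_x^n,T_y^n\in\Gamma$. The three vectors
\[
z,\qquad T_x^nT_y^{-n}z=z+nr,\qquad T_x^{-n}T_y^{n}z=z-nr
\]
are good and pairwise orthogonal. Since $N_u$ is quadratic in $u$, it obeys the parallelogram law
\[
2n^2N_r=N_{z+nr}+N_{z-nr}-2N_z,
\]
so $r$ is good by ($*$). Now $x,y,r$ are good and pairwise orthogonal, and for $a,b\in\Q$ we have
\[
N_{ax+by}=a(a+b)N_x+b(a+b)N_y-abN_r.
\]
By ($*$) again, $ax+by$ is good.
\end{proof}

\begin{proposition}\label{criterion}
Suppose that, for some $\gamma\in\Gamma$, the polynomial $\gamma v$ has degree at most $2$ and is not a multiple of $v$. Then $\Gamma$ is arithmetic.
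\end{proposition}

\begin{proof}
Let $L$ be the plane spanned by $v$ and $\gamma v$. By Lemmas \ref{v}(a) and \ref{plane}, $\Omega$ vanishes on $L$ and every vector of $L$ is good.

We construct a symplectic basis of good vectors, using Lemma \ref{v}(b) twice. Choose a good $\e_1^*$ not orthogonal to $v$, and let $\e_2$ span the line $L\cap(\e_1^*)^\perp$. Choose a good $z$ not orthogonal to $\e_2$, and let $\e_1$ span the line $L\cap z^\perp$. These two lines are different, so $\Omega(\e_1,\e_1^*)\neq0$. Hence there is $t\in\Q$ for which $\e_2^*=z+t\e_1$ is orthogonal to $\e_1^*$, and $\e_2^*$ is good by Lemma \ref{plane}. By construction $\e_1,\e_1^*$ are orthogonal to $\e_2,\e_2^*$, and $\Omega(\e_2,\e_2^*)=\Omega(\e_2,z)\neq0$. After rescaling, these four good vectors form a symplectic basis. Let $\Lambda$ be the lattice they span.

By Lemma \ref{plane}, the four sums $p+q$ in \eqref{short} are good as well. The three factors in \eqref{short} commute, so for sufficiently divisible $n$ the group $\Gamma$ contains the $n$-th powers of all eight elementary root matrices. By Theorem \ref{tits}, it contains a subgroup of finite index in $\Sp(\Lambda)$. The lattices $\Lambda$ and $\Z^4$ are commensurable, and hence so are their stabilisers $\Sp(\Lambda)$ and $\Sp_4(\Omega)(\Z)$. Thus $\Gamma$ has finite index in $\Sp_4(\Omega)(\Z)$.
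\end{proof}

It remains to verify the hypothesis of Proposition \ref{criterion} for the elements $\gamma$ of Table \ref{table}. Recall that $B^m$ is multiplication by $X^m$ modulo $g$.

\subsection{Arithmeticity for $\beta=(\frac13,\frac23,\frac14,\frac34)$ and $\beta=(\frac13,\frac23,\frac16,\frac56)$}\label{split}
Here $g=hk$ with $h=X^2+X+1$. In the two cases we have, respectively,
\begin{align*}
k&=X^2+1, & v&=4h-9k, & &\text{and we put } m=6;\\
k&=X^2-X+1, & v&=\tfrac12h-\tfrac92k, & &\text{and we put } m=3.
\end{align*}
Since $k$ divides $X^m+1$ and $h$ divides $X^m-1$, we get $B^mh=-h$ and $B^mk=k$. So $B^mv$ lies in the span of $h$ and $k$, and is not a multiple of $v$. Proposition \ref{criterion} applies.\qed

\subsection{Arithmeticity for $\beta=(\frac14,\frac14,\frac34,\frac34)$}
Here $g=h^2$ with $h=X^2+1$, and $v=4X-4h$. Modulo $h^2$ we have $X^8=(1-h)^4\equiv1-4h$, so
\[
B^8v=v-16Xh.
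\]
This polynomial has constant term $-4$. Applying $AB^{-1}$ to it by \eqref{C}, we find
\[
AB^7v=v-16Xh-4Xv=v-16X^2.
\]
The result has degree $2$ and is not a multiple of $v$, so Proposition \ref{criterion} applies.\qed

\subsection{Arithmeticity for $\beta=(\frac13,\frac13,\frac23,\frac23)$}
Here $g=h^2$ with $h=X^2+X+1$, and $v=9X-6h$. Modulo $h^2$, the inverse of $X^3=1+(X-1)h$ is $1-(X-1)h$. As $X(X-1)=h-(2X+1)$, we get
\[
B^{-3}v=v+9(2X+1)h=18X^3+21X^2+30X+3.
\]
This polynomial has constant term $3$, so \eqref{C} gives
\[
AB^{-4}v=B^{-3}v+3Xv=30X^2+12X+3.
\]
The result has degree $2$ and is not a multiple of $v$. Proposition \ref{criterion} applies once more, and Theorem \ref{main} is proved.\qed

\begin{rmk}
Proposition \ref{criterion} also covers the 3 groups treated in \cite{SV}, and hence all 7 arithmetic groups among the 14. For $g=(X^2-X+1)(X^2+1)$, argue as in Subsection \ref{split} with $h=X^2-X+1$, $k=X^2+1$, $v=k-4h$ and $m=6$. For $g=(X^2-X+1)^2$, the formulas \eqref{AB} give
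\[
v=-2X^2+3X-2,\qquad AB^2v=2X^2-2X+1.
\]
For $g=X^4-X^3+X^2-X+1$, they give
\[
v=-3X^2+5X-3,\qquad BAB^2AB^3v=-X^2+2X-1.
\]
\end{rmk}

\end{document}
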